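# Stability of the perfectly matched layer and its discontinuous Galerkin approximation in layered elastic half-spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the Cartesian perfectly matched layer (PML) is stable for three dimensional elastodynamics in a layered isotropic half-space with a free surface. The full truncated problem is treated, with variable damping, edges and corners.

First, we prove that the PML without frequency shift is unstable in every such medium whose shear modulus jumps at the interfaces, including the LOH1 benchmark. No choice of damping profile or outer boundary condition removes the instability.

Second, we show that the guided waves decide whether a frequency shift can help. Apart from borderline cases there are two possibilities. If some guided wave is backward, large boxes with slip walls have exponentially growing modes for every shift. If all guided waves are forward, a suitably shifted PML satisfies an energy estimate that is uniform in time, and converges exponentially with its width.

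Third, in the forward case we prove an estimate that is uniform in time for a fully discrete discontinuous Galerkin (DG) method on unstructured meshes.

## 1 Introduction

Regional simulations of seismic waves are carried out in a box cut from a stratified Earth model. The top of the box is a free surface. The other five faces are usually lined with Bérenger's PML [1], obtained by complex coordinate stretching [2] and often equipped with a frequency shift [3]. The free surface and the material interfaces then run into the PML. Such a computation can be trusted over long times only if neither the PML nor its approximation has growing solutions. Three bodies of work bear on this question.

One, Bécache, Fauqueux and Joly [4] identified the geometric stability condition for homogeneous media, and isotropic solids satisfy it. Normal mode analysis shows that the PML does not destabilize Rayleigh waves on a half-plane [5], or interface waves between two half-planes [6]. These problems have no length scale, and the proofs rest on the homogeneity of the dispersion relation. A layer of finite thickness destroys this homogeneity. For layered models the evidence is numerical and mixed: stable runs are reported in [6, 7] and growth in [8].

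Two, the PML amplifies the backward Lamb modes of an elastic plate [9], and remedies are known for time-harmonic problems [10, 11]. This does not settle the case of a half-space, which radiates downwards and need not carry any backward wave.

Three, estimates for the whole truncated problem, with corners, are available for the scalar wave equation [12] and the Pauli system [13]. For elastodynamics, Duru, Rannabauer, Gabriel, Kreiss and Bader [7] obtained Laplace space estimates, and a DG method that mimics them, for model problems in which every direction of variation carries the same constant damping. The general problem, of which their layer over a half-space benchmark LOH1 is an instance, was left open. See also the review [14].

In this paper we treat the general problem, with any finite number of layers.

- Without a frequency shift the PML is unstable, however small the jumps of the shear modulus. With slip walls it has infinitely many exponentially growing modes (Theorem 1). With arbitrary outer boundary conditions the energy grows faster than any polynomial (Theorem 2). Thus the estimates of [7] cannot be extended to this case.
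- A backward guided wave makes large boxes with slip walls unstable for every shift (Theorem 3).
- If all guided waves are forward, a shift proportional to the damping gives stability without any growth factor (Theorem 4), exponential convergence (Theorem 5), and a stable fully discrete DG method (Theorem 6).

Several tools are borrowed. The static determinant for one layer goes back to Burmister [15], and we locate its zeros by the classical method for exponential polynomials [16]. Lemma 3 is a positive commutator estimate in the spirit of Mourre [17], proved by concentration compactness [18]. The use of numerical dissipation to control unresolved frequencies is familiar from [19], and the time discretization is analysed through generating functions as in [20].

Section 2 introduces the equations and their dispersion relation, and section 3 the PML. In section 4 we construct growing solutions. Section 5 contains the energy and error estimates, and section 6 the DG method. Conclusions and limitations are collected in section 7.

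## 2 Equations

In this section we define forward and backward guided waves and locate complex zeros of the dispersion relation.

### 2.1 Linear elastic wave equation

Let $z=x_3>0$ be the depth, and let $0=z_0<z_1<\dots<z_J<z_{J+1}=\infty$ with $J\ge1$. The density and Lamé parameters take constant values $\rho_j,\lambda_j,\mu_j$ for $z_{j-1}<z<z_j$, with $\rho,\ \mu,\ 3\lambda+2\mu>0$. We put $h_j=z_j-z_{j-1}$ and $m=\lambda+2\mu$. The region $z>z_J$ is the *substratum*, and $c_p,c_s$ denote its wave speeds. Units are fixed throughout.

The velocity and stress satisfy
$$
\rho\,\partial_tv=\operatorname{div}\sigma+f,\qquad \partial_t\sigma=\mathbf C\nabla v,\qquad \mathbf CA=\lambda(\operatorname{tr}A)I+\mu(A+A^T), \tag{1}
$$
with zero initial data. The traction on horizontal planes vanishes at $z=0$. It is continuous across the interfaces, as is $v$. The displacement is denoted by $u$.

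### 2.2 Guided waves

For $\xi\in\mathbb R^2$ and a profile $u(z)\in\mathbb C^3$, put $A=(i\xi_1u,i\xi_2u,u')$ and
$$
e=\mathbf CA:\bar A=e_0+e_1+e_2,\qquad E(u)=\int e\,dz,
$$
where $e_n$ is homogeneous of degree $n$ in $\xi$. Let $E(u,w)$ be the associated Hermitian form and $(u,w)_\rho=\int\rho\,u\cdot\bar w\,dz$. A *guided wave* is a nonzero $u\in H^1(0,\infty)^3$ such that, for some $\omega>0$,
$$
E(u,w)=\omega^2(u,w)_\rho\qquad\text{for all }w\in H^1(0,\infty)^3 . \tag{2}
$$
Decay in the substratum forces $\omega<c_p|\xi|$. The wave is *forward* or *backward* according as its flux
$$
F(u)=\int_0^\infty(e_1+2e_2)\,dz
$$
is positive or negative. On a smooth dispersion branch $F=2\omega|\xi|\,\|u\|_\rho^2\,d\omega/d|\xi|$, so $F$ has the sign of the group velocity. Love waves are always forward.

The Hamiltonian $\mathfrak h=e_0-e_2+\rho\omega^2|u|^2$ of the differential equation (2) is constant in each layer. For an $H^1$ solution it is integrable, so it vanishes in any layer of infinite thickness. We note that
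$$
e_1+2e_2=e+\rho\omega^2|u|^2-\mathfrak h . \tag{3}
$$

### 2.3 The dispersion relation

Consider displacements
$$
e^{st}\big(U(z)\sin\kappa x_1,\ 0,\ W(z)\cos\kappa x_1\big),\qquad s,\kappa\in\mathbb C,\quad\kappa\ne0. \tag{4}
$$
Put $P=m(U+W'/\kappa)$, $Q=\mu(W+U'/\kappa)$ and $q=s^2/\kappa^2$. In each layer, $y=(U,W,P,Q)$ solves the system $y'=\kappa M(q)y$ given by
$$
U'=\kappa\Big(\frac Q\mu-W\Big),\quad W'=\kappa\Big(\frac Pm-U\Big),\quad P'=\kappa(Q+\rho qW),\quad Q'=\kappa(P+\rho qU). \tag{5}
$$
The displacement $\mathbf u=(U,W)$ and traction $\mathbf T=\kappa(Q-2\mu W,\,P-2\mu U)$ are continuous, and $\mathbf T(0)=0$.

In the substratum $\kappa M$ has eigenvalues $\pm\nu_p,\pm\nu_s$, where $\nu_{p,s}^2=\kappa^2+s^2/c_{p,s}^2$. If $\nu_{p,s}^2\notin(-\infty,0]$ we take $\operatorname{Re}\nu_{p,s}>0$. The plane $\mathcal E_-$ of decaying solutions then depends analytically on $(s,\kappa)$. This covers the points $s=0$, $\operatorname{Re}\kappa>0$. It also covers the region $0\le\arg\kappa\le\arg s<\pi/2$, where $0\le\arg\nu_{p,s}\le\arg s$.

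Let $\Delta(s,\kappa)$ be the determinant formed, just below $z_J$, by two solutions with $\mathbf T(0)=0$ and a locally analytic basis of $\mathcal E_-$. It vanishes exactly when there is a nonzero decaying solution with $\mathbf T(0)=0$.

**Lemma 1.**

*(i) If $\mu_j\ne\mu_{j+1}$ for $j=1,\dots,J$, then $\Delta(0,\cdot)$ has infinitely many zeros in the open first quadrant.*

*(ii) In any medium, if $s$ is bounded and $|\arg\kappa|\le\theta_1<\pi/2$, then $\Delta(s,\kappa)\neq0$ for large $|\kappa|$.*

*Proof.* Let $q=0$ and put
$$
X_\pm=U\pm W,\quad Y_\pm=P\pm Q,\quad \mathsf a=\tfrac12(\mu^{-1}+m^{-1}),\quad \mathsf b=\tfrac12(\mu^{-1}-m^{-1}).
$$
Then $0<\mathsf a\mu<1$ and $\mathsf b>0$. Over a distance $h$, with $t=\kappa h$, system (5) acts by
$$
\begin{aligned}
X_+&\mapsto e^{-t}X_++\mathsf a\sinh t\;Y_+-\mathsf b\,te^{-t}Y_-,& Y_+&\mapsto e^{t}Y_+,\\
X_-&\mapsto e^{t}X_-+\mathsf b\,te^{t}Y_+-\mathsf a\sinh t\;Y_-,& Y_-&\mapsto e^{-t}Y_- .
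\end{aligned} \tag{6}
$$
At $z_j$ the pair $X$ is continuous and $Y$ increases by $2[\mu]_jX$, where $[\mu]_j=\mu_{j+1}-\mu_j$. The surface condition is $Y=2[\mu]_0X$, with $[\mu]_0=\mu_1$.

The two functionals $g=(Y_+,\ X_--\tfrac{\mathsf a}2Y_-)$ vanish on the decaying plane. They are coordinates on the growing plane $\{Y_-=0,\ X_+=\tfrac{\mathsf a}2Y_+\}$. We may therefore take $\Delta(0,\kappa)=\det g$, evaluated in the substratum on the two solutions that start with $X=I$.

The exterior square of (6) acts as $e^{\pm2t}$ on the growing and decaying planes, and as a polynomial of degree at most two on the mixed products. Hence
$$
\Delta(0,\kappa)=\sum_{l\in\{-1,0,1\}^J}p_l(\kappa)\,e^{2\kappa\sum_jl_jh_j},\qquad \deg p_l\le2\,\#\{j:l_j=0\}.
$$
Following the growing planes through the interfaces gives the coefficient of $e^{2\kappa z_J}$,
$$
c_0=2\mu_1(1-\mathsf a_1\mu_1)\prod_{j=1}^J\big(1+\mathsf a_j[\mu]_j\big)\big(1-\mathsf a_{j+1}[\mu]_j\big)>0 .
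$$
The only $2\times2$ minor of (6) that contains $t^2$ is that of the block from $Y$ to $X$, namely $\mathsf b^2t^2-\mathsf a^2\sinh^2t$. So $\kappa^{2J}$ occurs only in $p_0$, and its coefficient is
$$
2[\mu]_J\big(1-\mathsf a_{J+1}[\mu]_J\big)\prod_{j=1}^J\big(2[\mu]_{j-1}\mathsf b_jh_j\big)^2 .
$$
This is nonzero under the hypothesis of (i). Consequently
$$
e^{-2\kappa z_J}\Delta(0,\kappa)=c_0+\sum_nP_n(\kappa)e^{-\ell_n\kappa},
$$
with distinct $\ell_n>0$ and $\tau=\max_n\deg P_n/\ell_n>0$.

Substitute $\kappa=i\eta+\tau\log\eta+w$. Along a sequence $\eta\to\infty$, the right hand side converges locally uniformly in $w$ to $c_0+\sum c_ne^{-\ell_nw}$, with some $c_n\neq0$. This function is of exponential type and is not a single exponential, so it has a zero. Hurwitz's theorem gives (i).

In (ii) we have $q\to0$ and $\operatorname{Re}\kappa\to\infty$. The exterior square of each propagator, divided by its dominant eigenvalue, converges to the spectral projection onto the growing plane. The correspondingly normalized determinant tends to $c_0$. ∎

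For LOH1 [7] the shear moduli are $10.4$ and $32.4$ GPa, so (i) applies. With rounded coefficients, the equation is $e^{2t}+0.966+1.366\,t^2+0.213\,e^{-2t}=0$ for $t=\kappa h_1$. It has a root near $1.2+2.7i$. These numbers are not used below.

## 3 PML for the layered half-space

We truncate the half-space to $\Omega=(0,L_1)\times(0,L_2)\times(0,Z)$, with $L_3=Z-z_J>0$. Let $d_j(x_j)\ge0$ be bounded damping functions, with $d_3=0$ for $z<z_J$. Let $\alpha\ge0$ be the frequency shift. In the Laplace space the PML replaces $\partial_j$ by $\tilde\partial_j=S_j^{-1}\partial_j$, where
$$
S_j=1+\frac{d_j}{s+\alpha},\qquad \tilde x_j=\int_0^{x_j}S_j,\qquad S=S_1S_2S_3 .
$$
In the time domain, each derivative $\partial_jg$ in (1) becomes $\partial_jg-d_jw$, where $\partial_tw+(\alpha+d_j)w=\partial_jg$. This is the PML of [7]. The mean dampings and mean metrics are
$$
\bar d_j=\frac1{L_j}\int d_j\,dx_j,\qquad \bar S_j=1+\frac{\bar d_j}{s+\alpha}.
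$$

Except in Theorem 2, we close the five artificial faces by *slip walls*, on which the normal velocity and tangential traction vanish. These are among the boundary conditions admitted in [7].

Let $V$ be the space of $u\in H^1(\Omega)^3$ with $u\cdot n=0$ on the artificial faces. The transformed displacement $\hat u\in V$ solves
$$
a_s(\hat u,w):=\int_\Omega S\big(\rho s^2\hat u\cdot\bar w+\mathbf C\tilde\nabla\hat u:\tilde\nabla\bar w\big)=\int_\Omega S\hat f\cdot\bar w,\qquad w\in V. \tag{7}
$$
Here $\hat v=s\hat u$ and $\hat\sigma=\mathbf C\tilde\nabla\hat u$. A *growing mode* is a nonzero solution with $\hat f=0$ and $\operatorname{Re}s>0$.

## 4 Growing solutions of the PML

We begin by reducing the search for modes to a determinant. In (4), replace $x_1,z$ by $\tilde x_1,\tilde z$. The field then solves the PML equations, and it satisfies the slip conditions on the four sides if
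$$
\kappa\bar S_1=\xi_n:=n\pi/L_1 .
$$
The bottom lies at the complex distance $\ell=L_3\bar S_3$ below $z_J$, and the slip condition there is $W=Q=0$. The matrix $\mathcal R=\operatorname{diag}(1,-1,1,-1)$ anticommutes with $M$. Hence, for $w\in\mathcal E_-$, the substratum solution with initial value $w+\mathcal Re^{2\ell\kappa M}w$ satisfies this condition.

Define $\Delta_\ell$ as $\Delta$, with these vectors in place of the basis of $\mathcal E_-$. If
$$
\big\|e^{2\ell\kappa M}|_{\mathcal E_-}\big\|\to0, \tag{8}
$$
then $\Delta_\ell-\Delta\to0$, and a zero of $\Delta_\ell(s,\xi_n/\bar S_1(s))$ gives a nonzero mode.

### 4.1 The PML without frequency shift

**Theorem 1.** *Consider the PML with slip walls and $\bar d_1,\bar d_3>0$, in a medium with $\mu_j\neq\mu_{j+1}$ for all $j$. Let $\kappa_*$ be a zero from Lemma 1(i). If $\alpha=0$, then for all large $n$ there is a growing mode with*
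$$
s_n=\frac{\kappa_*\bar d_1}{\xi_n}\,(1+o(1)).
$$
*More generally, there is a growing mode whenever $\alpha\le c\min(\bar d_1,1)$. Here $c>0$ depends only on the medium, the box and $\bar d_3/\bar d_1$.*

*Proof.* Let $\mathcal K$ be a small closed disc about $\kappa_*$, contained in the right half-plane, with no zero of $\Delta(0,\cdot)$ on its boundary. For $\kappa\in\mathcal K$ the relation $\kappa\bar S_1=\xi_n$ gives
$$
s=\frac{\bar d_1\kappa}{\xi_n-\kappa}-\alpha,\qquad \ell\kappa=L_3\Big(\kappa+\frac{\bar d_3}{\bar d_1}(\xi_n-\kappa)\Big).
$$
Suppose that $\alpha\le\bar d_1\min_{\mathcal K}\operatorname{Re}\kappa/(2\xi_n)$. For large $n$ we then have $\operatorname{Re}s>0$ and $|s|\le C\bar d_1/\xi_n$.

Let $\xi_n\to\infty$ and $\bar d_1/\xi_n\to0$. The eigenvalues of $M$ on $\mathcal E_-$ tend to $-1$, while $\ell\kappa\to\infty$ with argument tending to zero. So (8) holds, and $\Delta_\ell(s,\kappa)\to\Delta(0,\kappa)$ uniformly on $\mathcal K$. Rouché's theorem gives a zero in $\mathcal K$.

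Shrinking $\mathcal K$ proves the first claim. For the second, take $n=n_0\lceil\bar d_1\rceil$ with $n_0$ large and fixed. ∎

These modes oscillate rapidly inside the PML, so a coarse mesh need not reveal them. They are not an artefact of the slip walls, as the next theorem shows.

**Theorem 2.** *Consider the PML with $\alpha=0$ and $\bar d_3>0$ in the medium of Theorem 1. Suppose that $d_1,d_2$ vanish near a vertical line through $\Omega$, and that each has positive integral on both sides of it. Impose no condition on the artificial faces.*

*There are $c>0$ and a smooth compactly supported source $f$ such that no weak solution satisfies, for any $C$,*
$$
\|\hat v(s)\|+\|\hat\sigma(s)\|\le Ce^{c/\operatorname{Re}s}\qquad(\operatorname{Re}s>0,\ |s|\le1). \tag{9}
$$
*In particular, every solution has $\limsup_{t\to\infty}t^{-1/2}\log(\|v(t)\|+\|\sigma(t)\|)>0$.*

The proof is given in Appendix A. An estimate of the type derived in [7] for the model problems would bound the left hand side of (9) by a power of $1/\operatorname{Re}s$. Hence no such estimate holds here. Nor can it hold uniformly in the mesh size for a convergent discretization, since it would pass to the limit.

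### 4.2 Backward guided waves

**Theorem 3.** *Consider a medium that has a backward guided wave with $\omega\ne c_s|\xi|$. Fix any $\alpha\ge0$ and $\bar d_1>0$. For all sufficiently large $L_1$ and $L_3$, the PML with slip walls has a growing mode, for all damping profiles with this value of $\bar d_1$.*

*Proof.* Let the wave have frequency $\omega_0$ and $|\xi|=\kappa_0$. Love waves decouple and are forward, so we may assume that it has the form (4).

*Step 1. A curve of zeros.* We find an analytic curve of zeros $s=s(\kappa)$ of $\Delta$ with $s(\kappa_0)=i\omega_0$ and $s'(\kappa_0)=i\mathsf v$, where $\mathsf v<0$.

Suppose first that $\omega_0<c_s\kappa_0$. Then $\omega_0^2$ is an isolated eigenvalue of a self-adjoint analytic family. By Rellich's theorem [21, Ch. VII] it lies on analytic branches, whose slopes are the eigenvalues of the form $F/\kappa_0$ on the eigenspace. One of these slopes is negative, as required.

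Suppose next that $c_s\kappa_0<\omega_0<c_p\kappa_0$. Consider the solutions of (5) that are a pure decaying P wave and a pure decaying S wave in the substratum. Continue them analytically from $\operatorname{Re}s>0$. Denote their surface values by $\mathbf u^P,\mathbf T^P$ and $\mathbf u^S,\mathbf T^S$. Then $\Delta$ is a nonvanishing multiple of $\det(\mathbf T^P,\mathbf T^S)$.

At $(i\omega_0,\kappa_0)$ the guided wave is the P solution, so $\mathbf T^P=0$ and $\mathbf u^P\neq0$. The S solution carries a nonzero vertical energy flux, which is independent of $z$. Hence $\mathbf T^S\ne0$.

The quantity $\mathbf u^P\cdot\mathbf T^S-\mathbf u^S\cdot\mathbf T^P$ is also independent of $z$, and it decays at depth, so it vanishes. Thus $\mathbf u^P\cdot\mathbf T^S=0$ at our point, and $d\Delta$ is a nonzero multiple of $\mathbf u^P\cdot d\mathbf T^P$. Taking the wave real, Green's formula gives
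$$
\mathbf u^P\cdot d\mathbf T^P=-2i\omega_0\|u\|_\rho^2\,ds-F(u)\,d\kappa/\kappa_0 .
$$
The implicit function theorem yields the curve, with $\mathsf v=F(u)/(2\omega_0\kappa_0\|u\|_\rho^2)$.

*Step 2. A zero with $\kappa\bar S_1$ real.* Put $\theta(s)=-\arg\bar S_1(s)$, so that $\theta(i\omega_0)>0$. For small $\tau>0$, the zero at $\kappa=\kappa_0+i\tau$ has $\operatorname{Re}s>0$ and $0<\arg\kappa<\theta(s)$. Move $s$ vertically from this point to the real axis. Along the way, count the zeros of $\Delta(s,\cdot)$ in the sector $0<\arg\kappa<\theta(s)$.

There are no zeros with $\kappa>0$, by the energy identity. There are none with $|\kappa|$ small, because the vertical problem at $\kappa=0$ is coercive after multiplication by $\bar s$. There are none with $|\kappa|$ large, by Lemma 1(ii). The sector closes as $s$ becomes real, so a zero must cross the ray $\arg\kappa=\theta(s)$.

Thus $\Delta(s_*,\xi_*/\bar S_1(s_*))=0$ for some $\xi_*>0$ and $\operatorname{Re}s_*>0$. This zero in $s$ is isolated, since there are no zeros with $s>0$.

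*Step 3. The finite box.* Let $L_1,L_3\to\infty$ and choose $n$ so that $\xi_n\to\xi_*$. Near $s_*$ we have $|\arg(\nu_{p,s}\bar S_3)|\le\arg s<\pi/2$ and $|\bar S_3|\ge1$. So (8) holds, and Rouché's theorem gives a mode near $s_*$. ∎

**Remark 1.** Backward waves do occur. Take one layer with $h_1=\pi/2$, $\rho=\mu=1$ and $\lambda=7$, and clamp its base. At $\kappa=0$ the second eigenvalue $\omega^2=9$ of the in-plane problem is double, with modes $U=\cos3z$ and $W=\cos z$. Their first order coupling is $\int(\lambda UW'-\mu U'W)\,dz=5\neq0$. So the second eigenvalue decreases for small $\kappa>0$.

Now attach a substratum and scale its Lamé parameters to infinity. By the min-max principle and compactness, the lowest eigenvalues converge to the clamped ones for each $\kappa>0$. Every sufficiently stiff substratum therefore produces a backward wave with $\omega<c_s|\xi|$.

## 5 Energy estimates for the PML in the Laplace space

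We now assume the complementary condition.

> **(F)** Every guided wave of the medium is forward.

The PML parameters are required to satisfy
$$
Z\ge\frac1\varepsilon,\qquad 0<\bar d_1\le\varepsilon,\qquad|\bar d_j-\bar d_1|\le\varepsilon\bar d_1,\qquad d_j\le\varepsilon\alpha\qquad(j=1,2,3). \tag{10}
$$
The total dampings $\int d_j$, which govern the absorption, can be arbitrarily large. For $s=\gamma+i\omega$, put
$$
\Theta(s)=\gamma+\frac{\bar d_1|\omega||s|}{|s+\alpha|^2},\qquad \|u\|_s^2=|s|^2\|u\|^2+\|\nabla u\|^2 .
$$
Let $N$ be a common bound for $|\int_0^{x_j}(d_j-\bar d_j)|$, $j=1,2$, and $|\int_{z_J}^z(d_3-\bar d_3)|$, $z>z_J$. Dual norms are denoted by $\|\cdot\|_*$.

**Theorem 4.** *Consider the PML with slip walls in a medium satisfying (F). There is $\varepsilon>0$, depending only on the medium, such that (10) implies the following. Problem (7) is uniquely solvable for $\operatorname{Re}s\ge0$, and*
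$$
\|u\|_s\le C\,\frac{|s|}{\Theta(s)}\,\|a_s(u,\cdot)\|_*,\qquad u\in V,\quad s\neq0. \tag{11}
$$
*The constant $C$ depends only on the medium and $N$. Moreover, with a constant $C'$ that may also depend on the box and the PML parameters,*
$$
\int_0^\infty\big(\|v\|^2+\|\sigma\|^2\big)\,dt\le C'\int_0^\infty\|f\|^2\,dt . \tag{12}
$$

By Theorem 1, for a fixed box and fixed profile shapes, the requirement that $\alpha$ be at least proportional to the damping cannot be relaxed. We prove Theorem 4 first for the mean dampings and then for variable damping.

### 5.1 The vertical problem

Let $V_Z=\{u\in H^1(0,Z)^3:u_3(Z)=0\}$ and $\|u\|_k^2=k^2\|u\|^2+\|u'\|^2$.

**Lemma 2.** *On $V_Z$ we have $|\xi|^2\|u\|^2+\|u'\|^2\le CE(u)$, and on $V$ we have $\|\nabla u\|^2\le C\int_\Omega\mathbf C\nabla u:\nabla\bar u$. The constant depends only on the medium.*

*Proof.* Rotate so that $\xi=(\kappa,0)$ with $\kappa\ge0$. Then $E(u)$ controls the $L^2$ norms of
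$$
\kappa u_1,\quad \kappa u_2,\quad u_2',\quad u_3',\quad u_1'+i\kappa u_3 .
$$
It suffices to bound $\kappa u_3$. If $\kappa Z\le1$, use Poincaré's inequality. Otherwise, divide $(0,Z)$ into intervals of length comparable to $1/\kappa$. On each, testing $u_1'+i\kappa u_3$ against a bump function controls a mean value of $\kappa u_3$, and Poincaré's inequality applies again.

For the second claim, extend $u_j$ oddly across the walls normal to $x_j$, $j=1,2$, and the other components evenly. Then expand in a Fourier series in $x_1,x_2$. ∎

For real $\omega$ and $\xi$, define
$$
G(u)=\int_0^{z_J}(e_1+2e_2)\,dz+\int_{z_J}^Z\big(e+\rho\omega^2|u|^2\big)\,dz .
$$
By (3), $G=F$ on guided waves when $Z=\infty$. The next lemma extends (F) to approximate solutions, at all frequencies. Its proof is given in Appendix B.

**Lemma 3.** *Assume (F). Let $Z_n\to\infty$ and $\omega_n>0$, and put $k_n=\omega_n+|\xi_n|$. Suppose that $k_n$ has a limit in $[0,\infty]$ and that $\xi_n/k_n$ converges. Let $u_n\in V_{Z_n}$ satisfy*
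$$
\|u_n\|_{k_n}\to1,\qquad \|E(u_n,\cdot)-\omega_n^2(u_n,\cdot)_\rho\|_*\to0 .
$$
*If $k_n\to\infty$ and $\xi_n/k_n\to0$, assume also that $k_n\|u_n\|_{L^2(0,z_J)}\to0$. Then $\liminf G(u_n)>0$.*

**Remark 2.** The proof also applies with $Z_n=\infty$ and material constants converging to those of a medium that satisfies (F). The extra assumption is void for guided waves, since $\omega<c_p|\xi|$. Hence (F) is an open condition on the material constants. It holds for a homogeneous half-space by (3), and therefore for all sufficiently weak contrasts.

Now let $\xi\in\mathbb R^2$, $\kappa_j=\xi_j/\bar S_j$ and $k=|s|+|\xi|$. Put $\Sigma=1$ for $z<z_J$ and $\Sigma=\bar S_3$ below. On $V_Z$ define
$$
\mathfrak a(u,w)=\int_0^Z\Sigma\Big(\rho s^2u\cdot\bar w+\mathbf C\big(i\kappa_1u,i\kappa_2u,\Sigma^{-1}u'\big):\big(-i\kappa_1\bar w,-i\kappa_2\bar w,\Sigma^{-1}\bar w'\big)\Big)dz .
$$
We also need the first order form of this problem. With $y=(ku,\mathbf T)$, where $\mathbf T\in\mathbb C^3$ is the traction, it reads
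$$
y'=\Sigma\,\mathbb My+\Phi,\qquad|\mathbb M|\le Ck. \tag{13}
$$
The matrix $\mathbb M$ is constant in each layer. The vector $y$ is continuous and satisfies the surface and slip conditions.

Integration by parts shows that (13) implies $\|\mathfrak a(u,\cdot)\|_*\le C\|\Phi\|/k$. Conversely, write $\mathfrak a(u,w)=\int(kg_0\cdot\bar w+g_1\cdot\bar w')$ and subtract $g_1$ from the traction. This gives (13) with $\|\Phi\|\le Ck\|\mathfrak a(u,\cdot)\|_*$. In both cases $\|y\|\le C(\|u\|_k+\|\Phi\|/k)$.

**Lemma 4.** *Assume (F). There are $\varepsilon,C>0$, depending only on the medium, such that (10) implies*
$$
\|u\|_k\le C\frac{|s|}{\Theta(s)}\|\mathfrak a(u,\cdot)\|_*\qquad(u\in V_Z,\ \xi\in\mathbb R^2,\ \operatorname{Re}s\ge0,\ s\ne0).
$$

*Proof.* By conjugation we may take $\omega\ge0$. Put $\beta=\bar d_1/(s+\alpha)$ and $\theta=-\operatorname{Im}\beta$. Then $|\beta|\le\varepsilon$ and $\Theta/|s|=\gamma/|s|+\theta$. If the claim fails, there is a sequence of problems with $\varepsilon\to0$ and
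$$
\|u\|_k=1,\qquad\|\mathfrak a(u,\cdot)\|_*\le\varepsilon\,(\gamma/|s|+\theta). \tag{14}
$$
We omit the index of the sequence.

We have $\mathfrak a(u,u)=s^2\|u\|_\rho^2+E(u)+O(\varepsilon)$. Multiplying by $\bar s/|s|$, taking real parts and using Lemma 2 gives $\gamma/|s|\to0$. Therefore
$$
\|E(u,\cdot)-\omega^2(u,\cdot)_\rho\|_*\to0 .
$$
Lemma 2 now gives $\omega^2\|u\|_\rho^2\ge c$. In particular $\omega\ge ck$ and $\theta>0$.

Next we take imaginary parts. The coefficients of $\mathfrak a$ are real rational functions of $\beta$, and $\bar d_j/\bar d_1\to1$. To first order in $\beta$, the density $e_n$ is multiplied by $1-n\beta$ above $z_J$. Below $z_J$, the density $e$ is multiplied by $1-\beta$ and the inertial term by $1+\beta$. Terms of higher order have imaginary part $O(|\beta|\theta)$. Consequently
$$
\operatorname{Im}\mathfrak a(u,u)=2\gamma\omega\|u\|_\rho^2\,(1+o(1))+\theta\,\big(G(u)+o(1)\big).
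$$
The first term is at least $c\gamma/|s|$. Comparison with (14) yields
$$
\limsup G(u)\le0,\qquad\gamma\le C|s|\theta\le C\bar d_1 . \tag{15}
$$

Pass to a subsequence along which $k$ and $\xi/k$ have limits. Then (15) contradicts Lemma 3, provided we verify its extra assumption when $k\to\infty$ and $\xi/k\to0$.

In that case, let $\mathbb M_0$ be the matrix in (13) at frequency $i\omega$ without damping. By (14) and (15),
$$
|\Sigma\mathbb M-\mathbb M_0|\le C(k|\beta|+\gamma)\le C\bar d_1,\qquad\|\Phi\|\le C\bar d_1 .
$$
Near normal incidence, the P, SV and SH plane waves all propagate and form a uniformly well conditioned basis. Hence $|e^{z\mathbb M_0}|\le C$ for all real $z$, in each layer.

Fix $R>0$. Since $\bar d_1\to0$, Gronwall's inequality gives
$$
|y(z)|\le C|y(z')|+o(1)\qquad(0<z<z_J<z'<z_J+R),
$$
with $C$ independent of $R$. Averaging over $z'$ gives $k^2\|u\|_{L^2(0,z_J)}^2\le C/R+o(1)$. As $R$ is arbitrary, the extra assumption holds. ∎

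### 5.2 Variable damping, edges and corners

*Proof of Theorem 4.* We have $|S_j-1|\le\varepsilon$. For small $\varepsilon$, Lemma 2 gives
$$
\operatorname{Re}a_s(u,u)\ge c\|\nabla u\|^2-C|s|^2\|u\|^2, \tag{16}
$$
with constants depending only on the medium. Thus (7) is Fredholm of index zero.

It suffices to prove that solutions of (7), with hats dropped, satisfy
$$
|s|\,\|u\|\le C\Theta^{-1}\|f\| . \tag{17}
$$
Indeed, given $u\in V$, solve the coercive problem $a_s(u^0,w)+C|s|^2(u^0,w)=a_s(u,w)$. Then $u-u^0$ solves (7) with $\|f\|\le C|s|\,\|a_s(u,\cdot)\|_*$. Now (11) follows from (16), (17) and $\Theta\le2|s|$.

*Step 1. Horizontal coefficients.* Reflect $u$ and $f$ as in Lemma 2, and $d_1,d_2$ evenly. Then (7) holds on the horizontal torus $\mathbb T$ with periods $2L_1,2L_2$. For $\xi\in\frac\pi{L_1}\mathbb Z\times\frac\pi{L_2}\mathbb Z$ and $\kappa_j=\xi_j/\bar S_j$, the function $e^{i\kappa\cdot\tilde x}$ is periodic. Define
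$$
u_\xi(z)=\frac1{|\mathbb T|\bar S_1\bar S_2}\int_{\mathbb T}u\,e^{-i\kappa\cdot\tilde x}S_1S_2\,dx_1dx_2,
$$
and $f_\xi$ likewise. Testing with $e^{-i\kappa\cdot\tilde x}\bar w(z)$ shows that $u_\xi$ solves (13), with $S_3(z)$ in place of $\Sigma$ and $\|\Phi\|\le C\|f_\xi\|$.

Put $\phi_3(z)=\int_{z_J}^z(\bar S_3-S_3)$ in the substratum. This function vanishes at $z_J$ and $Z$, and $|\phi_3|\le N/|s|$. The substitution $y\mapsto e^{\phi_3\mathbb M}y$ replaces $S_3$ by $\bar S_3$ and preserves the boundary and interface conditions. It and its inverse have norm at most $e^{CNk/|s|}$. Lemma 4 therefore gives
$$
\|u_\xi\|\le\frac{Ce^{C|\xi|/|s|}}{|s|\,\Theta}\,\|f_\xi\| . \tag{18}
$$

*Step 2. Smoothing.* The functions $e^{i\kappa\cdot\tilde x}$ need not form a basis, so we sum them with a Gaussian weight. For $r>0$, let
$$
\mathcal G_ru=\sum_\xi e^{-r^2\kappa\cdot\kappa}\,u_\xi\,e^{i\kappa\cdot\tilde x}
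=\frac1{4\pi r^2}\int_{\mathbb R^2}e^{-(\tilde x-\tilde x')\cdot(\tilde x-\tilde x')/4r^2}\,(uS_1S_2)(x')\,dx' .
$$
The second equality is Poisson's summation formula. The kernel has integral one, by Cauchy's theorem. It is bounded by $Cr^{-2}e^{-|x-x'|^2/8r^2}$. Hence
$$
\|u-\mathcal G_ru\|\le Cr\|\nabla u\| .
$$
By (16), $\|\nabla u\|\le C(|s|\|u\|+\|f\|/|s|)$. Choosing $r=c/|s|$ with $c$ small, we obtain
$$
\|u\|\le2\|\mathcal G_ru\|+C|s|^{-2}\|f\| . \tag{19}
$$

*Step 3. Summation.* Write $\kappa\cdot\tilde x=\xi\cdot x+\xi\cdot\phi(x)$, where $\phi_j=\tilde x_j/\bar S_j-x_j$. Then $|\phi|\le CN/|s|\le Cr$. Expand $e^{\pm i\xi\cdot\phi}$ in powers of $\phi_1,\phi_2$, apply Parseval's identity to each term, and use
$$
(r|\xi|)^ne^{-r^2|\xi|^2/8}\le(4n/e)^{n/2}.
$$
The resulting series $\sum_n C^n(4n/e)^{n/2}/n!$ converges. So, for arbitrary coefficients $c_\xi(z)$,
$$
|\mathbb T|\sum_\xi e^{-r^2|\xi|^2/4}\|f_\xi\|^2\le C\|f\|^2,\qquad
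\Big\|\sum_\xi e^{-r^2|\xi|^2/8}c_\xi e^{i\kappa\cdot\tilde x}\Big\|^2\le C|\mathbb T|\sum_\xi\|c_\xi\|^2 .
$$
We have $|e^{-r^2\kappa\cdot\kappa}|\le e^{-r^2|\xi|^2/2}$, and the exponential in (18) is at most $Ce^{r^2|\xi|^2/4}$. It follows that $\|\mathcal G_ru\|\le C\|f\|/(|s|\Theta)$. Together with (19), this proves (17).

*Step 4. The time domain.* For small $|s|$, the form $a_s$ is coercive by (16) and Poincaré's inequality on $V$. For the remaining $s$, the function $\Theta$ is bounded below. Thus
$$
\|\hat u\|_s\le C'\|\hat f\|\qquad\text{for all }\operatorname{Re}s\ge0, \tag{20}
$$
and the solution operator is analytic in $s$. The Paley–Wiener theorem and Parseval's identity give (12). ∎

### 5.3 Convergence

Fix an undamped box $\Omega_0$ that reaches from the surface into the substratum and contains the support of $f$. Surround it by a PML of width $\delta$. Let each $d_j$ rise from zero to a constant $d$ within a fixed distance, where $0<d\le\varepsilon\min(1,\alpha)$.

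As $\delta\to\infty$, we have $\bar d_j\to d$ and $N$ stays bounded. So (10) holds for large $\delta$. We define $\Theta$ with $d$ in place of $\bar d_1$, which changes it by a bounded factor.

**Theorem 5.** *Consider this PML in a medium satisfying (F). Let $\hat u_\delta$ be its solution and $\hat u$ the solution in the half-space. There are $c,C>0$ such that, for all large $\delta$ and all $\operatorname{Re}s>0$,*
$$
\|\hat u_\delta-\hat u\|_{s,\Omega_0}\le C\,\Theta(s)^{-1}e^{-c\,\Theta(s)\delta}\,\|\hat f\| .
$$

*Proof.* Let $\delta'>\delta$ and $g=\hat u_\delta-\hat u_{\delta'}$ on the smaller box. By (11), $\|g\|_s\le C\Theta^{-1}\|\hat f\|$. If a cutoff $\chi$ vanishes near the artificial faces of this box, then $a_s(g,\chi w)=0$. Hence
$$
|a_s(\chi g,w)|\le C|s|^{-1}\|\nabla\chi\|_\infty\,\|g\|_{s,\operatorname{supp}\chi}\,\|w\|_s .
$$
By (11) again, $\|\chi g\|_s\le C\Theta^{-1}\|\nabla\chi\|_\infty\|g\|_{s,\operatorname{supp}\chi}$. So the norm of $g$ is halved each time the box is shrunk by a fixed multiple of $1/\Theta$. Iterating gives the stated bound for $g$ on $\Omega_0$.

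Thus $\hat u_{\delta'}$ converges on $\Omega_0$, locally uniformly in $s$, to an analytic limit. For real $s$ the stretching is a real change of variables, and coercivity identifies the limit with $\hat u$. By analyticity the two agree for all $\operatorname{Re}s>0$. ∎

## 6 The discontinuous Galerkin method

In this section we transfer (12) to a fully discrete scheme. No tensor product structure of the mesh is needed.

### 6.1 The DG approximation of the PML

Consider shape regular conforming tetrahedral meshes of $\Omega$. Let $V_h$ be the space of piecewise polynomial vector fields of a fixed degree $p\ge1$. On an interior face, $[u]$ is the jump of $u$ and $\{\cdot\}$ is the average. On an artificial face, $[u]=(u\cdot n)n$ and $\{\cdot\}$ is the trace. No face term is used on the free surface.

Define the discrete gradient $\nabla_hu$, a piecewise polynomial tensor of degree $p$, and the jump form $\mathsf j$ by
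$$
\int_\Omega\nabla_hu:\Psi=\sum_K\int_K\nabla u:\Psi-\sum_\Gamma\int_\Gamma[u]\cdot\{\Psi\}n,\qquad
\mathsf j(u,w)=\sum_\Gamma h_\Gamma^{-1}\int_\Gamma[u]\cdot[\bar w].
$$
Here $K$ runs over elements, $\Gamma$ over faces, and $\Psi$ over such tensors. The form $a_{s,h}$ is obtained from (7) by replacing $\nabla$ with $\nabla_h$ and adding $\tau\mathsf j$. Put
$$
\|u\|_h^2=\int_\Omega\mathbf C\nabla_hu:\nabla_h\bar u+\tau\mathsf j(u,u).
$$

We use two standard facts. First, nodal averaging [22], applied to each component, gives $A_h:V_h\to V_h\cap V$ with
$$
\|\nabla_hu-\nabla A_hu\|^2+h^{-2}\|u-A_hu\|^2\le C\,\mathsf j(u,u).
$$
Second, if $\mathsf j(u_h,u_h)$ is bounded as $h\to0$, then $\nabla_hu_h-\nabla A_hu_h\rightharpoonup0$ in $L^2$. This follows by integration by parts against smooth compactly supported tensors, as in [23].

Fix $\tau$ large. The first fact and Lemma 2 give $\|\nabla_hu\|\le C\|u\|_h$, with $C$ depending only on the medium. After reducing $\varepsilon$ if necessary, the static part of $a_{s,h}$, obtained by omitting the term with $\rho s^2$, is uniformly coercive for $\operatorname{Re}s\ge0$.

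Let $K_s$ and $K_{s,h}$ be the exact and discrete solution operators of the static part, and put
$$
\eta_h=\sup_{\operatorname{Re}s\ge0}\|K_s-K_{s,h}\|_{L^2\to L^2}.
$$
Then $\eta_h\to0$. To see this, take any weakly convergent sequence $g_h$ and any $s_h$ such that $1/(s_h+\alpha)$ converges. The functions $A_hK_{s_h,h}g_h$ are bounded in $V$. Testing with continuous piecewise polynomials and using the second fact, we find that each weak limit solves the limiting static problem. The same holds for $K_{s_h}g_h$. By Rellich's compactness theorem, their difference tends to zero in $L^2$.

The coefficients of $a_{s,h}$ are rational in $s$, so the semi-discrete problem is a system of differential equations with local auxiliary variables. We integrate it by the second order backward differentiation formula (BDF2), starting from rest. For the generating function $\sum_nu_h^n\zeta^n$, this amounts to the substitution [20]
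$$
s=B(\zeta)/\Delta t,\qquad B(\zeta)=(1-\zeta)+\tfrac12(1-\zeta)^2 .
$$
Let $v_h^n$ be the BDF2 difference quotient of $u_h^n$.

### 6.2 Numerical stability

**Theorem 6.** *Consider the fully discrete DG approximation of the PML of Theorem 4. There are $c,C>0$, independent of $h$ and $\Delta t$, such that if $\Delta t\le1$ and $\eta_h\le c\,\Delta t^{9/4}$, then the scheme is uniquely solvable and*
$$
\sum_{n\ge0}\big(\|v_h^n\|^2+\|u_h^n\|_h^2\big)\le C\sum_{n\ge0}\|f^n\|^2 .
$$

*Proof.* By Parseval's identity, it suffices to show that $|s|\|u_h\|+\|u_h\|_h\le C\|f\|$ for $s=B(\zeta)/\Delta t$ and $|\zeta|\le1$.

On the unit circle, $\operatorname{Re}B=|1-\zeta|^4/4\ge|B|^4/64$. The difference $\operatorname{Re}B-|B|^4/64$ is superharmonic, so it is nonnegative in the disc as well. Therefore
$$
\operatorname{Re}s\ge\Delta t^3|s|^4/64 . \tag{21}
$$

Since $|s||S_j-1|\le\max d_j$, there is $\gamma_1$, independent of $h$, such that
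$$
\operatorname{Re}\big(\bar s\,a_{s,h}(u,u)\big)\ge(\operatorname{Re}s-\gamma_1)\big(|s|^2\|u\|_\rho^2+\|u\|_h^2\big).
$$
This proves the bound when $\operatorname{Re}s\ge\gamma_1+1$.

Otherwise (21) gives $1+|s|\le C\Delta t^{-3/4}$, so $\eta_h(1+|s|)^3\le Cc$. Let $R_s$ be the solution operator of $a_s$. By (20) and Poincaré's inequality, $\|R_s\|_{L^2\to L^2}\le C/(1+|s|)$.

Put $g=Sf$. The discrete equation is $u_h=K_{s,h}(g-s^2S\rho u_h)$. The resolvent identity turns it into
$$
u_h=R_sg+(I-s^2R_sS\rho)(K_{s,h}-K_s)(g-s^2S\rho u_h).
$$
Hence
$$
\|u_h\|\le\frac{C\|g\|}{1+|s|}+C(1+|s|)\,\eta_h\big(\|g\|+|s|^2\|u_h\|\big).
$$
For small $c$ this gives $(1+|s|)\|u_h\|\le C\|f\|$. Coercivity of the static part then bounds $\|u_h\|_h$. ∎

The hypothesis holds for every $\Delta t\le1$ once the mesh is fine enough. If the static problem converges at the rate $\eta_h=O(h^2)$, it suffices that $h\le c\,\Delta t^{9/8}$.

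## 7 Concluding remarks

The stability of the PML for Rayleigh and Stoneley waves does not carry over to layers of finite thickness. Jumps of the shear modulus create complex static modes, and the unshifted PML turns them into growing solutions, whatever the outer boundary conditions. A frequency shift removes this mechanism. What remains is condition (F), which plays for layered media the role of the geometric stability condition. Under it, the full three dimensional problem is stable and convergent, and it has a stable DG approximation.

The results have limits.

- Theorems 3 and 4 leave undecided those media in which (F) fails only through waves of zero flux, or through backward waves with phase speed exactly $c_s$.
- Condition (F) is proved here for weak contrasts. For a particular model, such as LOH1, it must be checked on the dispersion relation, and we have not done so.
- The positive results use slip walls and nearly equal mean dampings, and the constant $\varepsilon$ is not explicit.
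- Theorem 6 concerns an implicit scheme, and does not cover the explicit upwind method of [7].
- For media with backward guided waves we have shown that the stretched PML fails, but we have not constructed a replacement.

## Appendix A. Proof of Theorem 2

Suppose that (9) holds. We test the solution against outgoing and incoming cylindrical waves, and derive a contradiction as $s\to0$.

*Test fields.* Let $\kappa_*$ be a zero from Lemma 1(i), and put $\varphi=\arg\kappa_*\in(0,\pi/2)$. By Puiseux's theorem there is a branch of zeros $\kappa(s)\to\kappa_*$ of $\Delta$ that is analytic in a fractional power of $s$. We can choose a decaying solution $(U,W)$ of (5) along it, with $\mathbf T(0)=0$, that is analytic in the same variable and nonzero at $s=0$. We work in a sector
$$
|\arg s-\varphi|\le\vartheta,\qquad0<|s|\le s_0 .
$$
Here $\vartheta$ is small, and $s_0$ is so small that $|\arg\kappa-\varphi|\le\vartheta/2$.

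Move the horizontal origin to the given vertical line. Then $\tilde x_j=x_j+D_j/s$, where $D_j=\int_0^{x_j}d_j$ and $x_jD_j\ge0$. Put $\tilde r=(\tilde x_1^2+\tilde x_2^2)^{1/2}$ and $|D|=(D_1^2+D_2^2)^{1/2}$.

Both $\tilde r$ and $|D|/s$ lie in the sector $-\arg s\le\arg w\le0$, and $|\tilde r|\ge c|(x_1,x_2)|$. Also $\tilde r^2-|D|^2/s^2=O(1+|D|/|s|)$. Away from the axis it follows that
$$
\tilde r=|D|/s+O(1). \tag{22}
$$

If $(\tilde\partial_1^2+\tilde\partial_2^2+\kappa^2)\phi=0$, then
$$
\psi=\big(-\kappa^{-1}U(\tilde z)\,\tilde\partial_1\phi,\ -\kappa^{-1}U(\tilde z)\,\tilde\partial_2\phi,\ W(\tilde z)\,\phi\big)
$$
solves the homogeneous PML equations with the surface and interface conditions. Let $\psi^+$ and $\psi^-$ correspond to the Hankel functions $\phi=H_0^{(1)}(\kappa\tilde r)$ and $\phi=H_0^{(2)}(\kappa\tilde r)$. Their mean $\psi^0$ corresponds to the Bessel function, and is regular on the axis.

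*Reciprocity.* Put $\hat u=\hat v/s$ and
$$
\mathbf b(\psi)=S\big(\hat\sigma\psi-(\mathbf C\tilde\nabla\psi)\hat u\big).
$$
Let $\chi$ be a cutoff that vanishes near the artificial faces, with $\psi$ regular on its support. Test the momentum equation with $\chi\psi$ and Hooke's law with $\chi\mathbf C\tilde\nabla\psi$, and subtract. This gives Betti's identity
$$
\int_\Omega\mathbf b(\psi)\cdot\tilde\nabla\chi=\int_\Omega S\chi\hat f\cdot\psi . \tag{23}
$$

We choose three cutoffs.

- The function $\chi_0(x_1,x_2)$ equals one near the axis and is supported where $d_1=d_2=0$.
- The function $\chi_1(x_1,x_2)$ vanishes near the sides and equals one on the support of $\chi_0$. Moreover $|D|\ge c>0$ on the support of $\nabla\chi_1$.
- The function $\chi_3(z)$ vanishes near the bottom and equals one down to a depth at which $\int_0^zd_3>0$.

Take $f=g(t)f_0(x)$ with $\int g\ne0$. Choose $f_0$ supported in the first layer, where $\chi_0=1$, so that $\int f_0\cdot\psi^0|_{s=0}\neq0$. Define the analytic functions
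$$
I^\pm(s)=\int_\Omega\chi_3\,\mathbf b(\psi^\pm)\cdot\tilde\nabla\chi_0 .
$$
Applying (23) with $\chi=(\chi_1-\chi_0)\chi_3$ and with $\chi=\chi_0\chi_3$ gives
$$
I^\pm=\int_\Omega\mathbf b(\psi^\pm)\cdot\big(\chi_3\tilde\nabla\chi_1+(\chi_1-\chi_0)\tilde\nabla\chi_3\big), \tag{24}
$$
$$
\tfrac12(I^++I^-)=\hat g(s)\int_\Omega f_0\cdot\psi^0-\int_\Omega\chi_0\,\mathbf b(\psi^0)\cdot\tilde\nabla\chi_3 . \tag{25}
$$

*Estimates.* The ratio $\kappa/s$ is large and nearly positive. So $U,W$ and their derivatives with respect to $\tilde z$ are bounded. They are $O(e^{-c_1/|s|})$ on the support of $\chi_3'$, with $c_1>0$ independent of small $\vartheta$.

For $|w|\ge c$ and $|\arg w|\le\pi/2$, the functions $H_0^{(1)}(w)$ and $H_0^{(2)}(w)$ and their first two derivatives are $O(e^{-\operatorname{Im}w})$ and $O(e^{\operatorname{Im}w})$, respectively. By (22),
$$
\operatorname{Im}(\kappa\tilde r)=\frac{|\kappa||D|}{|s|}\sin(\arg\kappa-\arg s)+O(1).
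$$
Thus, away from the axis, the Hankel factors are $O(e^{C\vartheta/|s|})$ throughout the sector. On the support of $\nabla\chi_1$, the factor in $\psi^\pm$ is $O(e^{-c_2\vartheta/|s|})$ along the edge $\arg s=\varphi\mp\vartheta$. Fix $\vartheta$ so that $C\vartheta<c_1/2$.

If $c$ in (9) is small, then the solution and all powers of $1/|s|$ together contribute a factor $O(e^{\varepsilon'/|s|})$, with $\varepsilon'$ as small as we please. By its definition, $I^\pm=O(e^{\varepsilon'/|s|})$ in the sector. By (24), $I^\pm=O(e^{(\varepsilon'-c_3)/|s|})$ on one edge, where $c_3>0$ is fixed.

Apply the Phragmén–Lindelöf principle in the variable $1/s$, in the form of the trigonometric convexity of the indicator [24]. On the bisector $\arg s=\varphi$ it gives
$$
\limsup_{s\to0}|s|\log|I^\pm(s)|\le\frac{2\varepsilon'-c_3}{2\cos\vartheta}<0 .
$$
So both $I^+$ and $I^-$ tend to zero there. But the right hand side of (25) tends to $\hat g(0)\int f_0\cdot\psi^0|_{s=0}\ne0$. This contradiction shows that (9) fails.

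Finally, a bound $\|v(t)\|+\|\sigma(t)\|\le Ce^{c'\sqrt t}$ with $c'^2<2c$ would imply (9). This proves the last statement. ∎

## Appendix B. Proof of Lemma 3

We omit the index on $k,\omega,\xi,Z$. Call a sequence $w_n$ a *quasimode* if $\|w_n\|_k$ is bounded and $\|E(w_n,\cdot)-\omega^2(w_n,\cdot)_\rho\|_*\to0$. Testing with $w_n$ and using Lemma 2 gives
$$
\omega^2\|w_n\|_\rho^2\ge c\|w_n\|_k^2-o(1). \tag{26}
$$
In particular $\omega\ge ck$. The first integral in $G(w_n)$ is at most $Ck\|w_n\|_{L^2(0,z_J)}$ in modulus. Hence every quasimode satisfies
$$
k\|w_n\|_{L^2(0,z_J)}\to0\quad\Longrightarrow\quad G(w_n)\ge c\|w_n\|_k^2-o(1). \tag{27}
$$
There are four cases. In the last two we pass to further subsequences, which suffices.

*Case 1: $k\to\infty$ and $\xi/k\to0$.* Here (27) applies by assumption.

*Case 2: $k\to0$.* The inequality $\sup|u|^2\le\|u\|^2/Z+2\|u\|\|u'\|$ gives $k^2\|u_n\|^2_{L^2(0,z_J)}\le C(Z^{-1}+k)\to0$. So (27) applies.

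*Case 3: $k$ has a finite positive limit.* The sequence $u_n$ converges weakly on bounded intervals to a solution $u\in H^1(0,\infty)^3$ of (2). Either $u=0$, or $u$ is a guided wave and $G(u)=F(u)>0$.

Subtract from $u_n$ a copy of $u$ cut off near $Z$. The remainder $r_n$ is a quasimode and tends to zero in $L^2(0,z_J)$. By weak convergence,
$$
G(u_n)=G(u)+G(r_n)+o(1),\qquad 1=\|u\|_k^2+\|r_n\|_k^2+o(1).
$$
Applying (27) to $r_n$ gives the claim.

*Case 4: $k\to\infty$ and $|\xi|\ge ck$.* Rescale $z$ so that $k=1$. The interfaces now move apart. Near the surface and near each interface, translates of $u_n$ converge weakly to profiles $u^{(0)},\dots,u^{(J)}$. Each profile is an $H^1$ solution in a homogeneous half-space or in two welded half-spaces. So $\mathfrak h=0$, and by (3) its contribution to $G$ is
$$
\int\big(e+\rho\omega^2|u^{(j)}|^2\big)\,dz,
$$
which is positive unless $u^{(j)}=0$.

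Subtract cut-off translates of the profiles. As in Case 3, both $G$ and the squared norm split into the contributions of the profiles and of a quasimode $r_n$. It remains to prove that $G(r_n)\ge c\|r_n\|_1^2-o(1)$.

On bounded neighbourhoods of the surface and the interfaces, $r_n\to0$ in $L^2$. Testing the quasimode equation with a cutoff times $r_n$ shows that $r_n\to0$ in $H^1$ there too. Up to $o(1)$, the remainder is therefore a sum of quasimodes with disjoint supports, each lying inside one layer. The piece in the substratum is covered by (27).

Let $r$ be one of the other pieces, extended by zero to the real line. Take its Fourier transform in $z$, with dual variable $\zeta$. Split it as $\hat r_P+\hat r_S$, parallel and orthogonal to $\mathbf k=(\xi,\zeta)$. The symbol of $E$ is $\mu|\mathbf k|^2I+(\lambda+\mu)\mathbf k\mathbf k^T$. So the quasimode property says that
$$
\frac{\pi_P\hat r_P}{1+|\zeta|}\to0,\qquad\frac{\pi_S\hat r_S}{1+|\zeta|}\to0\qquad\text{in }L^2,
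$$
where $\pi_P=m|\mathbf k|^2-\rho\omega^2$ and $\pi_S=\mu|\mathbf k|^2-\rho\omega^2$. Since $m>\mu$ and $\omega\ge c$, we have $|\pi_P|+|\pi_S|\ge c(1+|\zeta|)^2$. Therefore
$$
\int(1+|\zeta|)\,|\hat r_P||\hat r_S|\,d\zeta\to0 .
$$

The symbol of $\int(e_1+2e_2)$ is obtained by applying $\xi\cdot\nabla_\xi$ to that of $E$. Its diagonal blocks are $2m|\xi|^2$ and $2\mu|\xi|^2$, and its off-diagonal blocks are $O(1+|\zeta|)$. Hence $G(r)\ge2\mu|\xi|^2\|r\|^2-o(1)$. By (26), this is at least $c\|r\|_1^2-o(1)$. ∎

## References

1. J.-P. Bérenger, A perfectly matched layer for the absorption of electromagnetic waves, J. Comput. Phys. 114 (1994), 185–200.
2. W. C. Chew, W. H. Weedon, A 3D perfectly matched medium from modified Maxwell's equations with stretched coordinates, Microw. Opt. Technol. Lett. 7 (1994), 599–604.
3. M. Kuzuoglu, R. Mittra, Frequency dependence of the constitutive parameters of causal perfectly matched anisotropic absorbers, IEEE Microw. Guided Wave Lett. 6 (1996), 447–449.
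4. E. Bécache, S. Fauqueux, P. Joly, Stability of perfectly matched layers, group velocities and anisotropic waves, J. Comput. Phys. 188 (2003), 399–433.
5. K. Duru, G. Kreiss, Boundary waves and stability of the perfectly matched layer for the two space dimensional elastic wave equation in second order form, SIAM J. Numer. Anal. 52 (2014), 2883–2904.
6. K. Duru, B. Kalyanaraman, S. Wang, On the stability analysis of perfectly matched layer for the elastic wave equation in layered media, arXiv:2210.00229.
7. K. Duru, L. Rannabauer, A.-A. Gabriel, G. Kreiss, M. Bader, A stable discontinuous Galerkin method for the perfectly matched layer for elastodynamics in first order form, arXiv:1910.06477.
8. G. Festa, E. Delavaud, J.-P. Vilotte, Interaction between surface waves and absorbing boundaries for wave propagation in geological basins: 2D numerical simulations, Geophys. Res. Lett. 32 (2005), L20306.
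9. E. A. Skelton, S. D. M. Adams, R. V. Craster, Guided elastic waves and perfectly matched layers, Wave Motion 44 (2007), 573–592.
10. A.-S. Bonnet-Ben Dhia, C. Chambeyron, G. Legendre, On the use of perfectly matched layers in the presence of long or backward propagating guided elastic waves, Wave Motion 51 (2014), 266–283.
11. M. Halla, L. Nannen, Hardy space infinite elements for time-harmonic two-dimensional elastic waveguide problems, arXiv:1506.04781.
12. Z. Chen, X. Wu, Long-time stability and convergence of the uniaxial perfectly matched layer method for time-domain acoustic scattering problems, SIAM J. Numer. Anal. 50 (2012), 2632–2655.
13. L. Halpern, J. Rauch, Perfectly matched layers on cubic domains for Pauli's equations, arXiv:2006.10340.
14. K. Duru, G. Kreiss, The perfectly matched layer (PML) for hyperbolic wave propagation problems: a review, arXiv:2201.03733.
15. D. M. Burmister, The general theory of stresses and displacements in layered systems. I, J. Appl. Phys. 16 (1945), 89–94.
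16. R. Bellman, K. L. Cooke, Differential-Difference Equations, Academic Press, 1963.
17. E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391–408.
18. P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.
19. S. Ervedoza, E. Zuazua, Uniformly exponentially stable approximations for a class of damped systems, J. Math. Pures Appl. 91 (2009), 20–48.
20. C. Lubich, On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations, Numer. Math. 67 (1994), 365–389.
21. T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
22. O. A. Karakashian, F. Pascal, A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems, SIAM J. Numer. Anal. 41 (2003), 2374–2399.
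23. D. A. Di Pietro, A. Ern, Discrete functional analysis tools for discontinuous Galerkin methods with application to the incompressible Navier–Stokes equations, Math. Comp. 79 (2010), 1303–1330.
24. B. Ya. Levin, Lectures on Entire Functions, American Mathematical Society, 1996.
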